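\documentclass[10pt,a4paper]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{enumitem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\G}{\mathbb{G}_\mathrm{m}}
\newcommand{\GL}{\mathrm{GL}_2^+(\Q)}
\newcommand{\SL}{\mathrm{SL}_2(\Z)}
\newcommand{\alg}{\overline{\Q}}
\newcommand{\Rexp}{\R_{\exp}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title{Uniform multiplicative independence of modular functions}
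\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be any non-constant modular function and $\Gamma$ any finite rank subgroup of $\C^\times$. We bound the number of minimally $\Gamma$-dependent $n$-tuples of distinct $f$-special points in terms only of $n$, the rank of $\Gamma$, and the number of distinct zeros and poles of $f$. The bound does not depend on the coefficients of $f$, or even on its degree. Finiteness was proved by Pila and Tsimerman for the $j$-function, and by Fowler under a condition on the divisor of $f$. We deduce our bound from a uniform theorem of Zilber--Pink type for $Y(1)^m \times \G^k$. The proof requires no estimate for the exponents in a multiplicative relation, since these become parameters of a family definable in the real exponential field.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Write $\h$ for the upper half plane and $j$ for the modular invariant. By a modular function we mean a function $f = R(j)$ on $\h$, where $R \in \C(t)$. The finite values of $f$ at the quadratic points of $\h$ are the $f$-special points. For $f=j$ these are the singular moduli, and we write $\Delta(x)$ for the discriminant of a singular modulus $x$.

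Let $\Gamma$ be a subgroup of $\G = \C^\times$. Its rank is $\dim_\Q (\Gamma \otimes \Q)$. A set $\{\sigma_1, \ldots, \sigma_n\} \subset \G$ is $\Gamma$-dependent if $\prod \sigma_i^{a_i} \in \Gamma$ for some non-zero $a \in \Z^n$, and minimally so if this fails for all its proper subsets. Pila and Tsimerman \cite[Theorem~1.2]{PT17} showed that, for $\Gamma = \{1\}$ and each $n$, only finitely many sets of $n$ singular moduli are minimally $\Gamma$-dependent.

Fowler extended this to the modular functions which satisfy his divisor condition. This condition asks that, for $w$ a zero or pole of $f$ of greatest imaginary part, no point $w+t$ with $0<t<1$ is a zero or pole of $f$.

\begin{thm}[{\cite[Theorems~1.6 and 1.7]{Fowler}}]\label{thm:fowler}
Let $f$ be a non-constant modular function for which the divisor condition holds. Assume either that $\Gamma = \{1\}$, or that $f \in \alg(j)$ and $\Gamma$ has finite rank. Then, for each $n \geq 1$, the minimally $\Gamma$-dependent $n$-tuples of distinct $f$-special points are finite in number.
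\end{thm}

The functions $j-y$, for $y$ any singular modulus, are treated by Aslanyan, Eterovi\'c and Fowler \cite{AEF}. For $f=j$ and $n \leq 3$ there are explicit results, see \cite{BGT}.

In this paper we remove both hypotheses on $f$ from Theorem~\ref{thm:fowler}, and we replace finiteness by a bound which is uniform in $f$ and $\Gamma$. If $f = R(j)$ is non-constant, write
\begin{equation}\label{eq:R}
R(t) = \alpha_0 \prod_{l=1}^{s(f)} (t - \alpha_l)^{e_l},
\end{equation}
with $\alpha_0 \in \G$, with $\alpha_1, \ldots, \alpha_{s(f)} \in \C$ distinct, and with $e_l \in \Z \setminus \{0\}$. Thus $s(f) \geq 1$ counts the zeros and poles of $f$ in $\SL \backslash \h$, without multiplicity. We call a singular modulus \emph{admissible} (for $f$) if it is neither a zero nor a pole of $R$. Our main result is the following.

\begin{thm}\label{thm:main}
For all $n, s \geq 1$ and $r \geq 0$ there is a constant $C(n,s,r)$ with the following property. Let $f = R(j)$ be any non-constant modular function with $s(f) \leq s$, and let $\Gamma \leq \G$ have rank at most $r$. Then at most $C(n,s,r)$ tuples $(x_1, \ldots, x_n)$ of distinct admissible singular moduli satisfy
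\begin{equation}\label{eq:rel}
R(x_1)^{a_1} \cdots R(x_n)^{a_n} \in \Gamma \quad \mbox{for some } a_1, \ldots, a_n \in \Z \setminus \{0\}.
\end{equation}
In particular, there are at most $C(n,s,r)$ minimally $\Gamma$-dependent $n$-tuples of distinct $f$-special points.
\end{thm}

The exponents in \eqref{eq:rel} may vary with the tuple. The bound has to depend on both $r$ and $s$, already for $n=1$: any $r$ non-zero values lie in a group of rank at most $r$, and a polynomial of degree $s$ can take the value $1$ at any $s$ given points. Our constant, like Theorem~\ref{thm:fowler}, is ineffective.

The closest uniform results known to us are two. Pila \cite[Theorem~13.2]{Pila11} proved the Andr\'e--Oort conjecture uniformly for subvarieties of $\C^n$ of bounded degree. This does not apply to \eqref{eq:rel}, which involves infinitely many hypersurfaces of unbounded degree. Pila and Tsimerman \cite[Corollary~1.4]{PT19} bounded the number of CM points in a finitely generated subgroup of an elliptic curve in terms of its rank. There the curve and its modular correspondence are fixed.

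Because of its uniformity, Theorem~\ref{thm:main} also gives information on the field generated by a single product. For $f=j$ and $n=2$, an explicit result of this kind is \cite[Theorem~1.2]{BGT}.

\begin{cor}\label{cor:field}
Let $K \subset \C$ be a field and let $f = R(j)$, where $R \in K(t)$ is non-constant and $s(f) \leq s$. Let $x_1, \ldots, x_n$ be distinct admissible singular moduli and put $\gamma = \prod R(x_i)^{a_i}$, where all $a_i \in \Z \setminus \{0\}$. Then
\[ [K(x_1, \ldots, x_n) : K(\gamma)] \leq C(n,s,1). \]
If $K$ is a number field and $\epsilon > 0$, then
\[ \max_i \lvert \Delta(x_i) \rvert \leq c(n,s,\epsilon) \, [K(\gamma) : \Q]^{2 + \epsilon}. \]
\end{cor}

The exponent $2$ cannot be lowered, as the case $f = j$, $n=1$ shows. The corollary gives finiteness also for the group $\Gamma = K^\times$ of infinite rank, where $K$ is a number field.

One may also fix the singular moduli and ask how many relations a suitable choice of $f$ can create. Following \cite{PT19}, we call a tuple $(x_1, \ldots, x_n)$ of singular moduli \emph{$B$-independent} if $\lvert \Delta(x_i) \rvert > B$ for all $i$, and $\Phi_N(x_i, x_k) \neq 0$ whenever $i \neq k$ and $N \leq B$. Here $\Phi_N$ is the modular polynomial of level $N$.

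\begin{thm}\label{thm:rank}
For all $n, s \geq 1$ there is a constant $B = B(n,s)$ with the following property. Let $f = R(j)$ be non-constant with $s(f) \leq s$, and let $(x_1, \ldots, x_n)$ be a $B$-independent tuple of admissible singular moduli. Then $R(x_1), \ldots, R(x_n)$ generate a group of rank at least $n - 2s - 1$.
\end{thm}

For $n > s$ one can always create $s+1$ independent relations. So the term $2s+1$ is optimal up to a factor less than $2$. We have not been able to close this gap, see Remark~\ref{rmk:sharp}.

The proofs in \cite{PT17, Fowler} bound the exponents $a_i$ in terms of heights, and then count conjugates over a field of definition of $f$ and $\Gamma$. Neither step is uniform. We keep only the absolute value of a relation. It is a linear equation in the $\log \lvert x_i - \alpha_l \rvert$, in which $a_i$ and $e_l$ may be treated as real parameters. We take conjugates over $\Q$, and allow $f$ and $\Gamma$ to move. This costs a bounded number of real dimensions, which we recover by considering many solutions at once, in the spirit of \cite{CHM}. The outcome is a nowhere dense set, definable in the real exponential field, which contains a whole Galois orbit of CM points. Theorem~\ref{thm:dense} shows that this is impossible.

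The article is organised as follows. In Section~\ref{sec:ind} we prove the multiplicative independence of the translates of an arbitrary $f$. Section~\ref{sec:ax} contains the functional transcendence that we need, and Section~\ref{sec:orbits} the theorem on Galois orbits. In Section~\ref{sec:ZP} we prove a uniform statement of Zilber--Pink type. Theorem~\ref{thm:main} and Corollary~\ref{cor:field} are deduced from it in Section~\ref{sec:tup}. Theorem~\ref{thm:rank} is proved in Section~\ref{sec:rank}.

We use two o-minimal structures, always with real parameters and with $\C = \R^2$. The word definable, unqualified, refers to $\R_{\mathrm{an}, \exp}$. This structure has analytic cell decomposition \cite{vdDM} and defines the restriction of $j$ to the standard fundamental domain $F_j$. Sets definable in the real exponential field are called $\Rexp$-definable. For the dimension theory of definable sets see \cite[Chapter~4]{vdD}. We apply $j$, the exponential, and field automorphisms to tuples coordinatewise.

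\section{Multiplicative independence of translates}\label{sec:ind}

The following theorem is \cite[Theorem~1.3]{PT17} for $f = j$, and \cite[Theorem~1.5]{Fowler} under the divisor condition. The idea of arguing in trees of lattices comes from \cite{PT17}.

\begin{thm}\label{thm:ind}
Let $f$ be a non-constant modular function, and let $g_1, \ldots, g_n \in \GL$ be such that the functions $j(g_i z)$ are distinct. Then there is a point $z \in \h$ for which exactly one of $g_1 z, \ldots, g_n z$ is a zero or pole of $f$. Consequently, $\prod f(g_i z)^{a_i}$ is non-constant for all $a_1, \ldots, a_n \in \Z \setminus \{0\}$.
\end{thm}

For a prime $p$, let $\mathcal{T}_p$ be the $(p+1)$-regular tree of homothety classes of lattices in $\Q_p^2$, see \cite[Chapter~II]{Serre}. A lattice $L \subset \Q^2$ gives a vertex $[L]_p$, whose neighbours correspond to the lines in $L/pL$. If $[L]_p = [L']_p$ for all $p$, then $L' \in \Q^\times L$. We use row vectors, so that $\GL$ acts on the right. A \emph{branch} at a vertex is a connected component of the graph obtained by deleting that vertex.

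Fix a zero or pole $\tau \in \h$ of $f = R(j)$, and embed $\Q^2$ in $\C$ by $(u,v) \mapsto u \tau + v$. For $g \in \GL$, the image of $\Z^2 g$ has $j$-invariant $j(g \tau)$. Let $\mathcal{B}$ be the set of lattices in $\Q^2$ whose image has $j$-invariant a zero or pole of $R$. It contains $\Z^2$.

\begin{lem}\label{lem:branch}
Let $p$ be a prime and let $\mathcal{B}' \subset \mathcal{B}$ be non-empty. There exist $M \in \mathcal{B}'$ and a branch at $[M]_p$ which contains no vertex $[M']_p$ with $M' \in \mathcal{B}'$.
\end{lem}

\begin{proof}
We claim that the image of $\mathcal{B}$ in $\mathcal{T}_p$ lies within bounded distance of a subtree $\mathcal{T}^0$ which is a vertex, an edge, or a line.

If $\tau$ is not quadratic, then two lattices in $\Q \tau + \Q$ with the same $j$-invariant differ by a rational factor. So the image of $\mathcal{B}$ is finite, and any vertex will do.

If $K = \Q(\tau)$ is quadratic, then our embedding identifies $\Q^2$ with $K$. Let $\mathcal{T}^0$ consist of the classes of the fractional ideals of $\mathcal{O}_K \otimes \Z_p$. It is a vertex, an edge, or a line according as $p$ is inert, ramified, or split. Only finitely many $j$-invariants occur in $\mathcal{B}$, so there is an integer $b \geq 1$ divisible by the conductor of the order of every $M \in \mathcal{B}$. Then $b \mathcal{O}_K M \subset M \subset \mathcal{O}_K M$, and the claim follows.

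Choose $M \in \mathcal{B}'$ for which the distance $\delta$ from $[M]_p$ to $\mathcal{T}^0$ is maximal. The vertex $[M]_p$ has at least three neighbours, so one of them is at distance $\delta + 1$ from $\mathcal{T}^0$. Every vertex of the branch containing this neighbour is at distance greater than $\delta$ from $\mathcal{T}^0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ind}]
Put $L_i = \Z^2 g_i$. No two of these lattices are proportional, since the $j(g_i z)$ are distinct. So there are distinct primes $p_1, \ldots, p_w$ such that the $L_i$ have distinct images in $\prod_k \mathcal{T}_{p_k}$.

Starting from $\mathcal{A}_0 = \{L_1, \ldots, L_n\}$ and $\mathcal{B}_0 = \mathcal{B}$, we define non-empty sets $\mathcal{A}_k$ and $\mathcal{B}_k$ for $k = 1, \ldots, w$. The image of $\mathcal{A}_{k-1}$ in $\mathcal{T}_{p_k}$ is finite. So it contains a vertex $u_k$ such that the rest of this image lies in a single branch $P_k$ at $u_k$. By Lemma~\ref{lem:branch}, the image of $\mathcal{B}_{k-1}$ contains a vertex $v_k$ with a branch $Q_k$ disjoint from that image. Set
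\[ \mathcal{A}_k = \{L \in \mathcal{A}_{k-1} : [L]_{p_k} = u_k\}, \qquad \mathcal{B}_k = \{M \in \mathcal{B}_{k-1} : [M]_{p_k} = v_k\}. \]

The set $\mathcal{A}_w$ has a single element $L$. Take $M \in \mathcal{B}_w$ and $h \in \GL$ with $Lh = M$. The map $\mathrm{SL}(M) \to \prod_k \mathrm{SL}(M/p_k M)$ is surjective. After multiplying $h$ by an element of $\mathrm{SL}(M)$, we may therefore assume that $P_k h = Q_k$ for all $k$.

Suppose that $L_i h \in \mathcal{B}$. We show by induction on $k$ that $L_i \in \mathcal{A}_k$ and $L_i h \in \mathcal{B}_k$. Assume this for $k-1$. If $[L_i]_{p_k} \neq u_k$, then $[L_i]_{p_k} \in P_k$ and so $[L_i h]_{p_k} \in Q_k$, contrary to the choice of $Q_k$. Hence $[L_i]_{p_k} = u_k$ and $[L_i h]_{p_k} = v_k$, as required.

Thus $L_i h \in \mathcal{B}$ if and only if $L_i = L$. The point $z = h \tau$ has the desired property.
\end{proof}

\begin{remark}
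Theorem~\ref{thm:ind} says that \cite[Condition~5.1]{Fowler} always holds. This hypothesis may therefore be dropped wherever it occurs in \cite{Fowler}.
\end{remark}

\section{Ax--Schanuel and the real exponential field}\label{sec:ax}

We need two functional transcendence theorems.

\begin{thm}[{\cite[Theorem~3]{Ax}}]\label{thm:ax}
Let $F$ be a field of characteristic zero, $\mathcal{D}$ a set of derivations of $F$, and $F_0$ their common kernel. Let $v_1, \ldots, v_l \in F$ and $y_1, \ldots, y_l \in F^\times$ satisfy $\partial y_i = y_i \partial v_i$ for all $i$ and all $\partial \in \mathcal{D}$. If the $v_i$ are $\Q$-linearly independent modulo $F_0$, then
\[ \trdeg_{F_0} F_0(v,y) \geq l + \rank (\partial v_i)_{\partial, i}. \]
\end{thm}

The second is due to Bl\'azquez-Sanz, Casale, Freitag and Nagloo. Their statement includes also the first two derivatives of $j$, which we discard.

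\begin{thm}[{\cite[Theorem~E]{BCFN}}]\label{thm:mixed}
Let $\zeta_1, \ldots, \zeta_k$ and $v_1, \ldots, v_l$ be holomorphic functions on a polydisc, with the $\zeta_i$ non-constant and taking values in $\h$. Suppose that no identity $\zeta_i = g \zeta_{i'}$ holds with $i \neq i'$ and $g \in \GL$, and that the $v_i$ are $\Q$-linearly independent modulo $\C$. Then
\[ \trdeg_\C \C(\zeta, j(\zeta), v, e^v) \geq k + l + \rank d(\zeta, v). \]
\end{thm}

On $\h^m$, with coordinates $z_1, \ldots, z_m$, define $2m$ real analytic functions with values in $\h$ by
\[ \zeta_i = z_i, \qquad \zeta_{m+i} = - \overline{z_i} \qquad (1 \leq i \leq m). \]
Then $j(\zeta_{m+i}) = \overline{j(z_i)}$. For this way of handling real subvarieties of a modular curve, compare \cite{Tamiozzo}.

The proof of the next proposition uses exponential derivations, as in \cite{Kirby}. Ax--Schanuel theorems are used in a similar way to prove non-definability in \cite{JKS}.

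\begin{prop}\label{prop:AL}
Let $Z \subset \C^m$ be $\Rexp$-definable with empty interior. Let $U \subset F_j^m$ be a definable analytic cell which is contained in a semialgebraic set of the same dimension. If $j(U) \subset Z$, then either some $z_i$ is constant on $U$, or $\zeta_i = g \zeta_{i'}$ on $U$ for some $i \neq i'$ and $g \in \GL$.
\end{prop}

\begin{proof}
Suppose that neither conclusion holds. By analytic continuation, neither holds on any non-empty open subset of $U$. Let $\xi \colon U \to \R^{2m}$ consist of the real and imaginary parts of the $j(z_i)$. We will show that $Z$ contains an open set.

By Wilkie's theorem \cite{Wilkie}, there is a real polynomial $P$ such that
\[ Z = \{ X \in \R^{2m} : P(X, u, e^u) = 0 \mbox{ for some } u \in \R^k \}. \]
By definable choice and analytic cell decomposition, there are a non-empty connected open subset $U' \subset U$ and an analytic map $u \colon U' \to \R^k$ with $P(\xi, u, e^u) = 0$. Modulo constants, the functions $u_i$ generate a free abelian group. Let $v_1, \ldots, v_l$ be real analytic functions representing a basis of it, and put $y_i = e^{v_i}$. Each $u_i$ is an integral combination of the $v_{i'}$ plus a real constant. Substituting these expressions in $P$, we get a real polynomial $Q$, Laurent in its last $l$ variables, such that $Q(\xi, v, y) = 0$ on $U'$ and
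\begin{equation}\label{eq:Q}
Q(X, X', e^{X'}) = 0 \implies X \in Z \qquad (X \in \R^{2m}, \ X' \in \R^l).
\end{equation}

Let $W \subset \C^{2m} \times \C^l \times \G^l$ be the Zariski closure of the image of $U'$ under $(\xi, v, y)$. It is irreducible and defined over $\R$, and $Q$ vanishes on it. Its function field is $F = \C(\xi, v, y)$. Let $\mathcal{D}$ be the $F$-vector space of derivations $\partial$ of $F$ over $\C$ with $\partial y_i = y_i \partial v_i$ for all $i$. Let $\mathcal{D}_0$ be the kernel of the map $\mathcal{D} \to F^{2m}$, $\partial \mapsto \partial \xi$. We claim that
\begin{equation}\label{eq:onto}
\dim \mathcal{D} - \dim \mathcal{D}_0 = 2m.
\end{equation}

Let $F_0 \subset F$ be the common kernel of $\mathcal{D}_0$. The subgroup $\{a \in \Z^l : a \cdot v \in F_0\}$ is a direct summand of $\Z^l$. A unimodular change of the basis $v$ affects neither $F$ nor $\mathcal{D}$. So we may assume that $v_1, \ldots, v_{l_0} \in F_0$ and that the other $v_i$ are $\Q$-linearly independent modulo $F_0$. An element of $\mathcal{D}_0$ is determined by its values on these other $v_i$. Hence Theorem~\ref{thm:ax} gives
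\[ \trdeg_{F_0} F \geq l - l_0 + \dim \mathcal{D}_0. \]

The field $F_0$ contains $j(\zeta_1), \ldots, j(\zeta_{2m})$, as well as $v_i$ and $y_i$ for $i \leq l_0$. Apply Theorem~\ref{thm:mixed} to the holomorphic extensions of $\zeta_1, \ldots, \zeta_{2m}, v_1, \ldots, v_{l_0}$ in a chart of $U'$. The rank which appears there is $\dim U$. Also $\trdeg_\C \C(\zeta) \leq \dim U$, because $U$ lies in a semialgebraic set of this dimension. It follows that
\[ \trdeg_\C F_0 \geq 2m + l_0. \]
The space $\mathcal{D}$ is cut out by $l$ linear conditions, so
\[ \dim \mathcal{D} \geq \trdeg_\C F - l \geq 2m + \dim \mathcal{D}_0. \]
The opposite inequality is trivial, and \eqref{eq:onto} is proved.

Now regard $\xi, v, y$ as coordinates on $W$, and put $\omega_i = dy_i/y_i - dv_i$. By \eqref{eq:onto}, there are an integer $\rho$ and a smooth dense Zariski open subset $W^\circ \subset W$ at each point of which the forms $\omega_i$ have rank $\rho$, while the forms $d\xi_{i'}, \omega_i$ together have rank $2m + \rho$. Choose $p \in W^\circ$ in the image of $U'$.

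Near $p$, the set $W(\R)$ is a real analytic manifold whose complexified tangent spaces are those of $W$. On this manifold the map $(\log y_i - v_i)_i$ has constant rank $\rho$ and vanishes at $p$. Its zero set is thus a submanifold, and $\xi$ restricted to this submanifold is a submersion at $p$. By \eqref{eq:Q}, the image of the submanifold under $\xi$ lies in $Z$. So $Z$ has non-empty interior, a contradiction.
\end{proof}

\section{Galois orbits in definable families}\label{sec:orbits}

A point of $\C^m$ is special if its coordinates are singular moduli. For $Z \subset \R^q \times \C^m$ and $t \in \R^q$, we write $Z_t \subset \C^m$ for the fibre. This section is devoted to the following result.

\begin{thm}\label{thm:dense}
Let $Z \subset \R^q \times \C^m$ be $\Rexp$-definable. There is a constant $B = B(Z)$ with the following property. If $x \in \C^m$ is a $B$-independent special point, and $t \in \R^q$ is such that $\sigma x \in Z_t$ for all $\sigma \in \Gal(\alg/\Q)$, then $Z_t$ has non-empty interior.
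\end{thm}

This serves as a substitute for the equidistribution of such orbits. For two coordinates of equal discriminant, equidistribution is the mixing conjecture of Michel and Venkatesh, on which see Khayutin \cite{Khayutin} and the recent preprint of Kim \cite{Kim}. We use no equidistribution theorem.

\subsection{Arithmetic estimates}

We recall some classical facts, for which see \cite{Cox}. Let $x$ be a singular modulus of discriminant $\Delta$ and put $K = \Q(\sqrt{\Delta})$. The preimage of $x$ in $F_j$ is $(b + \sqrt{\Delta})/2a$ for some integers with $\lvert b \rvert \leq a \leq \sqrt{\lvert \Delta \rvert / 3}$. Its real and imaginary parts have degree at most $2$ and Weil height at most $2 \lvert \Delta \rvert$.

The degree of $x$ is the class number $h(\Delta) \leq \lvert \Delta \rvert$. The group $\Gal(\alg/K)$ acts on the conjugates of $x$ through the class group, which acts simply transitively. By genus theory, the $2$-torsion of the class group has order $O_\epsilon(\lvert \Delta \rvert^\epsilon)$. By Siegel's theorem \cite{Siegel} and the class number formula for orders,
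\begin{equation}\label{eq:siegel}
h(\Delta) \gg_\epsilon \lvert \Delta \rvert^{1/2 - \epsilon}.
\end{equation}

Let $\vol$ be the Haar probability measure on $\Gal(\alg/\Q)$. The next lemma says that an antiholomorphic modular relation holds for few conjugates.

\begin{lem}\label{lem:anti}
Let $N \geq 1$ and let $x, y$ be singular moduli, possibly equal. Then
\[ \vol \{ \sigma : \Phi_N(\overline{\sigma x}, \sigma y) = 0 \} \ll_N \lvert \Delta(y) \rvert^{-1/3}. \]
\end{lem}

\begin{proof}
If the set is non-empty, then $x$ and $y$ have the same CM field $K$. Complex conjugation acts by inversion on the Galois group over $K$ of any ring class field \cite[Lemma~9.3]{Cox}. So $\overline{\sigma x} = \sigma^{-1} \overline{x}$ for $\sigma \in \Gal(\alg/K)$, and for these $\sigma$ our equation is equivalent to
\[ \Phi_N(\overline{x}, \sigma^2 y) = 0. \]
This leaves $O_N(1)$ possibilities for $\sigma^2 y$. Each determines the image of $\sigma$ in the class group of discriminant $\Delta(y)$ up to $2$-torsion. The required bound on $\Gal(\alg/K)$ now follows from \eqref{eq:siegel}. For the other coset, apply the same argument to $\overline{x}$ and $\overline{y}$.
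\end{proof}

\subsection{Point counting}

A block is a connected definable set, regular at each point, which is contained in a semialgebraic set of the same dimension. We use the Pila--Wilkie theorem \cite{PW} in the following form.

\begin{thm}[{\cite[Theorem~3.6]{Pila11}}]\label{thm:count}
Let $(X_t)$ be a definable family and $\epsilon > 0$. There are a constant $c$ and finitely many definable families of blocks, each block lying in some $X_t$, with the following property. For every $t$ and $T \geq 1$, the points of $X_t$ whose coordinates have degree at most $2$ and height at most $T$ are covered by at most $c T^\epsilon$ of these blocks.
\end{thm}

\begin{prop}\label{prop:cover}
Let $Z \subset \R^q \times \C^m$ be $\Rexp$-definable, and suppose that every fibre $Z_t$ has empty interior. Let $\epsilon > 0$. There is a constant $c$ such that, for every $t$ and $T \geq 1$, there exists a set $E \subset \C$ with at most $cT^\epsilon$ elements and the following property. Each special point $x \in Z_t$ with $\max_i \lvert \Delta(x_i) \rvert \leq T$ satisfies one of:
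\begin{enumerate}[label=\textup{(\alph*)}]
\item $x_i \in E$ for some $i$;
\item $\Phi_N(x_i, x_k) = 0$ for some $i \neq k$ and $N \leq c$;
\item $\Phi_N(\overline{x_i}, x_k) = 0$ for some $i, k$ and $N \leq c$.
\end{enumerate}
\end{prop}

\begin{proof}
Apply Theorem~\ref{thm:count} to the sets $X_t = \{z \in F_j^m : j(z) \in Z_t\}$. The preimages of the special points in question are covered by $O(T^\epsilon)$ blocks. Take an analytic cell decomposition of each family of blocks, with the parameters as first coordinates. This partitions every block into boundedly many analytic cells. Call such a cell principal if it has the same dimension as its block. The union of the principal cells of a block is dense in that block. The principal cells form finitely many definable families, and Proposition~\ref{prop:AL} applies to each principal cell.

We show that finitely many $g \in \GL$ suffice for all these applications. Let $(U_p)_{p \in P}$ be one of the families. After shrinking the definable set $P$, we may assume that no $z_i$ is constant on any $U_p$. For each pair $i \neq i'$, there is then at most one $g \in \mathrm{PSL}_2(\R)$ with $\zeta_i = g \zeta_{i'}$ on $U_p$. This gives definable partial functions $g_{ii'} \colon P \to \mathrm{PSL}_2(\R)$.

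Decompose $P$ into finitely many analytic cells, on each of which every $g_{ii'}$ is either analytic or nowhere defined. By Proposition~\ref{prop:AL}, such a cell is covered by the countably many closed subsets $\{g_{ii'} = g\}$, where $g$ runs over the image of $\GL$. By Baire's theorem, one of these subsets has non-empty interior in the cell. By analyticity it is the whole cell. This proves our assertion.

An identity $\zeta_i = g \zeta_{i'}$ implies $\Phi_N(j(\zeta_i), j(\zeta_{i'})) = 0$, with $N$ depending only on $g$. So there is a constant $c$ such that, on the image under $j$ of any principal cell, either a coordinate is constant or one of the equations in (b) or (c) holds identically. These conditions pass to the closure of the cell in its block. Let $E$ be the set of values of the constant coordinates of $j$ on the principal cells of our $O(T^\epsilon)$ blocks, and enlarge $c$ if necessary.
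\end{proof}

\subsection{Proof of Theorem~\ref{thm:dense}}

The discriminants of the coordinates may have very different sizes. We treat the largest ones first, and the others by induction.

\begin{proof}[Proof of Theorem~\ref{thm:dense}]
We argue by induction on $m$. Suppose that the theorem fails for $Z$. For each $\nu \geq 1$, there are then a $\nu$-independent special point $x$ and a fibre $Z_t$ with empty interior which contains all conjugates of $x$. We suppress $\nu$ from the notation.

Put $T = \max_i \lvert \Delta(x_i) \rvert$, so that $T \to \infty$ as $\nu \to \infty$. Pass to a subsequence on which each ratio $\log \lvert \Delta(x_i) \rvert / \log T$ converges. After permuting the coordinates, we obtain $1 \leq l \leq m$ and $\theta > 0$ such that, for large $\nu$,
\[ \lvert \Delta(x_i) \rvert \geq T^\theta \quad (i \leq l), \qquad \lvert \Delta(x_i) \rvert = T^{o(1)} \quad (i > l). \]
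Write $x = (x', x'') \in \C^l \times \C^{m-l}$. For $X'' \in \C^{m-l}$, let $Z_{t, X''} \subset \C^l$ be the corresponding slice of $Z_t$. The slices with empty interior form an $\Rexp$-definable family, to which we apply Proposition~\ref{prop:cover} with $\epsilon = \theta/6$.

We claim that, for $\nu$ large, $Z_{t, X''}$ has non-empty interior for every conjugate $X''$ of $x''$. Suppose that this fails for some $X''$, and let $H = \{\sigma : \sigma x'' = X''\}$. Then
\[ \vol H = [\Q(x'') : \Q]^{-1} \geq \prod_{i > l} \lvert \Delta(x_i) \rvert^{-1} = T^{-o(1)}. \]
For every $\sigma \in H$ we have $\sigma x' \in Z_{t, X''}$. So $\sigma x'$ satisfies (a), (b) or (c), for a set $E$ of $O(T^{\theta/6})$ elements which does not depend on $\sigma$.

Case (b) cannot occur when $\nu \geq c$, because $\sigma x'$ is $\nu$-independent. By \eqref{eq:siegel}, the $\sigma$ in case (a) form a set of measure at most
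\[ \sum_{i \leq l} \frac{\# E}{h(\Delta(x_i))} \ll T^{\theta/6 - \theta/3}. \]
By Lemma~\ref{lem:anti}, those in case (c) form a set of measure $O(T^{-\theta/3})$. Hence $\vol H \ll T^{-\theta/6}$, with a constant independent of $\nu$ and $X''$. This is absurd for large $\nu$, and the claim is proved.

If $l = m$, and in particular if $m=1$, the claim contradicts the choice of $Z_t$. If $l < m$, consider the $\Rexp$-definable family
\[ Z''_t = \{ X'' \in \C^{m-l} : Z_{t, X''} \mbox{ has non-empty interior} \}. \]
By the claim, $Z''_t$ contains all conjugates of the $\nu$-independent point $x''$. By induction, it has non-empty interior for $\nu$ large. Then $\dim Z_t \geq 2(m-l) + 2l = 2m$, which is again a contradiction.
\end{proof}

\section{A uniform Zilber--Pink statement}\label{sec:ZP}

\subsection{The setting}

Identify $Y(1)$ with $\C$ via $j$. A special subvariety of $Y(1)^m$ of dimension $w$ is given by a partition $I_0, I_1, \ldots, I_w$ of $\{1, \ldots, m\}$, in which only $I_0$ may be empty, together with singular moduli $x_i$ for $i \in I_0$ and matrices $g_i \in \GL$ for $i \notin I_0$. It consists of the points $X$ with
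\begin{equation}\label{eq:special}
X_i = x_i \quad (i \in I_0), \qquad X_i = j(g_i z_l) \quad (i \in I_l, \ 1 \leq l \leq w),
\end{equation}
where $z_1, \ldots, z_w$ range over $\h$. It is an irreducible algebraic variety.

For $y \in \G^k$ and $a \in \Z^k$, put $y^a = \prod y_i^{a_i}$ and $H(y,a) = \{u \in \G^k : u^a = y^a\}$.

\begin{definition}\label{def:spor}
Let $V \subset Y(1)^m \times \G^k$ be Zariski closed and let $\Gamma \leq \G$. A special point $x \in Y(1)^m$ is \emph{sporadic} for $(V, \Gamma)$ if there exist $y \in \G^k$ and $a \in \Z^k$ such that $(x,y) \in V$, $y^a \in \Gamma$, and
\begin{equation}\label{eq:spor}
\dim_{(x,y)} \big( V \cap (S \times H(y,a)) \big) < \dim S
\end{equation}
for every special subvariety $S \ni x$ of positive dimension. Here $\dim_{(x,y)}$ is the local complex dimension.
\end{definition}

When $V$ is the graph of a tuple of functions, \eqref{eq:spor} says that the relation satisfied at $x$ does not hold identically on any larger special subvariety.

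\begin{thm}\label{thm:ZP}
Let $V \subset Y(1)^m \times \G^k$ be defined by complex polynomials of degree at most $d$, and let $\Gamma \leq \G$ have rank at most $r$. Then the number of sporadic points for $(V, \Gamma)$ is bounded in terms of $m, k, d, r$ only.
\end{thm}

\subsection{Choosing independent points}

The \emph{level} of a pair $(x, x')$ of singular moduli is the least $N$ with $\Phi_N(x, x') = 0$, or $\infty$ if there is none. It is the least degree of an isogeny between the corresponding elliptic curves.

\begin{lem}\label{lem:sun}
Let $m, M, \nu \geq 1$. Suppose that $\Sigma \subset Y(1)^m$ is a set of special points whose cardinality is large enough in terms of $m, M, \nu$. Then there exist $x^1, \ldots, x^M \in \Sigma$ and a non-empty set $I \subset \{1, \ldots, m\}$ such that:
\begin{enumerate}
\item for $i \notin I$, the coordinate $x_i^\mu$ does not depend on $\mu$;
\item $\lvert \Delta(x_i^\mu) \rvert > \nu$ for all $i \in I$ and all $\mu$;
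\item $(x_i^\mu, x_{i'}^{\mu'})$ has level greater than $\nu$ for all $i, i' \in I$ and $\mu \neq \mu'$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $c_1$ be the number of singular moduli with $\lvert \Delta \rvert \leq \nu$, and put $c_2 = \sum_{N \leq \nu} \deg \Phi_N$. Fix an integer $L > m(c_1 + M m c_2)$. Apply the sunflower lemma of Erd\H{o}s and Rado \cite{ER} to the $m$-element sets $\{(i, x_i) : 1 \leq i \leq m\}$, for $x \in \Sigma$. If $\# \Sigma > m! \, L^m$, we obtain $L$ points of $\Sigma$ and a non-empty set $I$, such that the $i$th coordinates of these points are all equal for $i \notin I$ and pairwise distinct for $i \in I$.

A given number occurs as an $I$-coordinate of at most $m$ of the $L$ points. Choose $x^1, \ldots, x^M$ from among them in turn. At each step, (2) and (3) forbid at most $c_1 + M m c_2$ numbers, and hence fewer than $L$ points.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ZP}}

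\begin{proof}[Proof of Theorem~\ref{thm:ZP}]
The polynomials of degree at most $d$ form a vector space of finite dimension, so boundedly many of them suffice to define $V$. Listing their coefficients, we may write $V = V_t$ with $t \in \C^q$, where $q = q(m,k,d)$. Then $\sigma V_t = V_{\sigma t}$ for $\sigma \in \Aut(\C)$. Put
\[ M = 2q + 2m + r + 1. \]

Suppose that the theorem is false. For each $\nu \geq 1$, there are then a pair $(V_t, \Gamma)$, a set $I$, and sporadic points $x^1, \ldots, x^M$ satisfying the conclusions of Lemma~\ref{lem:sun}. Let $y^\mu$ and $a^\mu$ be attached to $x^\mu$ as in Definition~\ref{def:spor}. Let $x^0$ be the common tuple of coordinates outside $I$. All these data depend on $\nu$.

\medskip
\emph{Step 1: an independent special point.} Pass to a subsequence on which $I$ is fixed and on which, for all $\mu$ and $i, i' \in I$, the level of $(x_i^\mu, x_{i'}^\mu)$ either is a finite constant or tends to $\infty$. (The second case includes the constant $\infty$.) Since isogenies may be composed, the first case defines an equivalence relation on $I$ for each $\mu$. Choose a set $I_\mu$ of representatives and put $m_\mu = \# I_\mu \geq 1$.

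For $i \in I \setminus I_\mu$, with representative $i'$, the point $x^\mu$ satisfies an equation $\Phi_N(X_i, X_{i'}) = 0$ in which $N$ is independent of $\nu$. Let $S_\mu \subset Y(1)^I$ be the set defined by these equations. It is defined over $\Q$, does not depend on $\nu$, and is a finite union of special subvarieties of dimension $m_\mu$.

Put $m^* = \sum_\mu m_\mu$ and
\[ x^* = (x_i^\mu : 1 \leq \mu \leq M, \ i \in I_\mu) \in \C^{m^*}. \]
For any given $B$, the point $x^*$ is $B$-independent once $\nu$ is large.

\medskip
\emph{Step 2: a family of nowhere dense sets.} In this step dimensions are real. For $t' \in \C^q$, $X^0 \in \C^{m - \# I}$, $a \in \R^k$ and $\beta \in \R$, let
\[ E_\mu(t', X^0, a, \beta) = \Big\{ (X, u) \in V_{t'} : X \in S_\mu \times \{X^0\}, \ \sum_{i=1}^k a_i \log \lvert u_i \rvert = \beta \Big\}. \]
Consider the points of this set at which its local dimension is less than $2m_\mu$. Let $D_\mu(t', X^0, a, \beta) \subset \C^{m_\mu}$ be their projection to the coordinates $X_i$ with $i \in I_\mu$. These sets form an $\Rexp$-definable family, and each has dimension at most $2 m_\mu - 1$.

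For $\mathbf{a} \in (\R^k)^M$ and $\mathbf{b} \in (\R^r)^M$, define
\[ Z_{\mathbf{a}, \mathbf{b}} = \bigcup_{t', X^0, \lambda} \ \prod_{\mu = 1}^M D_\mu(t', X^0, \mathbf{a}_\mu, \mathbf{b}_\mu \cdot \lambda) \subset \C^{m^*}, \]
where $\lambda$ runs over $\R^r$. This family is $\Rexp$-definable and does not depend on $\nu$. Its members have empty interior, because
\[ \dim Z_{\mathbf{a}, \mathbf{b}} \leq 2q + 2m + r + \sum_{\mu=1}^M (2 m_\mu - 1) = 2m^* - 1. \]

\medskip
\emph{Step 3: the conjugates of $x^*$.} Choose $\gamma_1, \ldots, \gamma_r \in \Gamma$ which span $\Gamma \otimes \Q$. Some positive power of $(y^\mu)^{a^\mu}$ is a monomial in the $\gamma_i$. So there is $b^\mu \in \Q^r$ such that, for every $\sigma \in \Aut(\C)$,
\[ \sum_{i=1}^k a_i^\mu \log \lvert \sigma y_i^\mu \rvert = b^\mu \cdot \lambda_\sigma, \qquad \mbox{where } \lambda_\sigma = (\log \lvert \sigma \gamma_1 \rvert, \ldots, \log \lvert \sigma \gamma_r \rvert). \]
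Therefore $(\sigma x^\mu, \sigma y^\mu)$ lies in $E = E_\mu(\sigma t, \sigma x^0, a^\mu, b^\mu \cdot \lambda_\sigma)$. We check that the local real dimension of $E$ at this point is less than $2 m_\mu$.

Near this point, $E$ is contained in the union of the varieties $\sigma A$, where $A$ runs over the irreducible components of $V_t \cap (S_\mu \times \{x^0\} \times \G^k)$ through $(x^\mu, y^\mu)$. Each such $A$ lies in $S \times \G^k$ for an irreducible component $S$ of $S_\mu \times \{x^0\}$. This $S$ is special, contains $x^\mu$, and has dimension $m_\mu$. So \eqref{eq:spor} applies to it.

If $u \mapsto u^{a^\mu}$ is constant on $A$, then \eqref{eq:spor} gives $\dim_\C A < m_\mu$. Then $\sigma A$ has real dimension less than $2m_\mu$. If this function is not constant on $A$, then its fibres have pure codimension one, and \eqref{eq:spor} gives $\dim_\C A \leq m_\mu$. The function is also non-constant on the irreducible variety $\sigma A$. By the open mapping theorem, its absolute value is not constant on any non-empty open subset of the smooth locus of $\sigma A$. So $E \cap \sigma A$ has real dimension at most $2 m_\mu - 1$. This completes the check.

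We have shown that $\sigma x^* \in Z_{\mathbf{a}, \mathbf{b}}$ for all $\sigma \in \Aut(\C)$, where $\mathbf{a} = (a^\mu)_\mu$ and $\mathbf{b} = (b^\mu)_\mu$ do not depend on $\sigma$. Every automorphism of $\alg$ extends to $\C$. For large $\nu$, this contradicts Theorem~\ref{thm:dense}.
\end{proof}

\section{Uniform finiteness of dependent tuples}\label{sec:tup}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $s(f) = s$. Write $R$ as in \eqref{eq:R}, and let
\[ V = \{ (X, u) \in Y(1)^n \times \G^{ns} : u_{il} = X_i - \alpha_l \mbox{ for } 1 \leq i \leq n, \ 1 \leq l \leq s \}. \]
This variety is defined by linear equations. Let $\Gamma'$ be the group generated by $\Gamma$ and $\alpha_0$, which has rank at most $r+1$. By Theorem~\ref{thm:ZP}, it is enough to show that each tuple $x$ of distinct admissible singular moduli satisfying \eqref{eq:rel} is sporadic for $(V, \Gamma')$.

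Take $y = (x_i - \alpha_l)_{i,l}$ and $a' = (a_i e_l)_{i,l}$. On $V$ we have
\[ u^{a'} = \alpha_0^{-(a_1 + \cdots + a_n)} \Psi(X), \qquad \mbox{where } \Psi(X) = \prod_{i=1}^n R(X_i)^{a_i}. \]
In particular, $y^{a'} \in \Gamma'$. The projection $V \to Y(1)^n$ is an open immersion. So \eqref{eq:spor} holds provided that $\Psi$ is non-constant on every special subvariety $S \ni x$ of positive dimension.

Parametrise such an $S$ as in \eqref{eq:special}. Choose parameters which give the point $x$, and let only $z_1$ vary. Then $\Psi$ becomes a non-zero constant multiple of
\[ \prod_{i \in I_1} f(g_i z_1)^{a_i}. \]
The functions $j(g_i z_1)$, for $i \in I_1$, are distinct, since at one point they take the distinct values $x_i$. By Theorem~\ref{thm:ind}, the product is non-constant. Thus $x$ is sporadic.

For the last assertion, note that all exponents in a non-trivial relation for a minimally $\Gamma$-dependent tuple are non-zero. Such a tuple of distinct $f$-special points is therefore the image under $R$ of one of the tuples just counted.
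\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:field}]
The embeddings of $K(x_1, \ldots, x_n)$ in $\C$ over $K(\gamma)$ send $(x_1, \ldots, x_n)$ to pairwise different tuples. Each of these consists of distinct admissible singular moduli, and satisfies \eqref{eq:rel} for the group generated by $\gamma$. So there are at most $C(n,s,1)$ embeddings. If $K$ is a number field, it follows that
\[ h(\Delta(x_i)) \leq C(n,s,1) \, [K(\gamma) : \Q], \]
and we conclude by \eqref{eq:siegel}.
\end{proof}

\begin{remark}
Theorem~\ref{thm:ZP} applies also to modular functions of higher level, including modular units. Let $W \subset Y(1) \times \G$ be an irreducible curve of degree at most $d$ on which neither coordinate is constant. Consider the tuples $x$ of $n$ pairwise non-isogenous singular moduli for which there are points $(x_i, y_i) \in W$ and non-zero integers $a_i$ with $y^a \in \Gamma$.

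A special subvariety $S \ni x$ is defined by fixing some coordinates. Near $(x,y)$, the part of $W^n$ above $S$ is a product of points and of $\dim S$ copies of $W$. If $\dim S > 0$, then $u^a$ is non-constant on this product. So $x$ is sporadic for $(W^n, \Gamma)$, and the number of such tuples is bounded in terms of $n$, $d$ and the rank of $\Gamma$.
\end{remark}

\section{The number of independent relations}\label{sec:rank}

\begin{proof}[Proof of Theorem~\ref{thm:rank}]
We may assume that $s(f) = s$ and $n \geq 2s+2$. Dimensions in this proof are real. Let $e \in (\R \setminus \{0\})^s$ and $\kappa \in \R$, and let $\beta \in \C^s$ have distinct coordinates. The function
\[ \phi_{e, \beta, \kappa}(X) = \kappa + \sum_{l=1}^s e_l \log \lvert X - \beta_l \rvert \]
is real analytic and unbounded on the connected set $\C \setminus \{\beta_1, \ldots, \beta_s\}$. So its fibres have dimension at most $1$.

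For a real $(2s+2) \times n$ matrix $A$ of rank $2s+2$, put
\[ Z_{A, e} = \bigcup_{\beta, \kappa} \big\{ X \in (\C \setminus \{\beta_1, \ldots, \beta_s\})^n : (\phi_{e, \beta, \kappa}(X_i))_{i=1}^n \in \ker A \big\}. \]
This is an $\Rexp$-definable family which depends only on $n$ and $s$. Each set in the union has dimension at most $(n - 2s - 2) + n$, and $(\beta, \kappa)$ ranges over a set of dimension $2s+1$. Hence $\dim Z_{A,e} \leq 2n - 1$. Let $B$ be the constant which Theorem~\ref{thm:dense} provides for this family.

Suppose that $R(x_1), \ldots, R(x_n)$ generate a group of rank at most $n - 2s - 2$. Then they satisfy $2s+2$ independent multiplicative relations, whose exponents we take as the rows of $A$. Let $e$ be as in \eqref{eq:R}. Apply $\sigma \in \Aut(\C)$ to these relations and take logarithms of absolute values. This shows that $\sigma x \in Z_{A,e}$, with $\beta_l = \sigma \alpha_l$ and $\kappa = \log \lvert \sigma \alpha_0 \rvert$. Since $Z_{A,e}$ has empty interior, $x$ is not $B$-independent.
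\end{proof}

\begin{remark}\label{rmk:sharp}
Let $x_1, \ldots, x_n$ be any distinct singular moduli, with $n > s$. For a root of unity $\eta \neq 1$, put
\[ R(t) = 1 + (\eta - 1) \prod_{i=1}^s \frac{t - x_i}{x_{s+1} - x_i}. \]
For all but finitely many $\eta$, every $x_i$ is admissible. The values $R(x_1), \ldots, R(x_{s+1})$ are roots of unity, so the rank in Theorem~\ref{thm:rank} is at most $n-s-1$.

As \eqref{eq:R} has $s+1$ complex parameters, a dimension count of Zilber--Pink type suggests that $n-s-1$ is the correct lower bound. We do not prove this. Our argument obtains only one real equation from each relation, which accounts for the loss.
\end{remark}

\end{document}
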